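\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NF}{\mathsf{NF}}
\newcommand{\NFU}{\mathsf{NFU}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\BS}{\mathsf{B}\Sigma_1}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\Nn}{\mathsf{Nn}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\AG}{\mathsf{A}_\Gamma}
\newcommand{\BG}{\mathsf{B}_\Gamma}
\newcommand{\UG}{\mathsf{U}_\Gamma}
\newcommand{\WG}{\mathsf{W}_\Gamma}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
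\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}
\title{The exact strength of New Foundations with urelements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the strength of Jensen's set theory $\NFU$. The arithmetical sentences that $\NFU$ proves about its strongly Cantorian natural numbers are exactly the theorems of $\EA+\BS+\Con(\Q)$, where $\EA$ is elementary arithmetic. Moreover, $\NFU$ is mutually interpretable with $\Sot+\Con(\EA)$.

We obtain equally exact answers for $\NFU$ with infinity, with or without choice. Here Zermelo set theory with bounded separation takes the place of $\EA$. It follows that this theory interprets neither $\NFU$ with infinity nor Quine's $\NF$, and that its well-known equiconsistency with the former is not provable in $\EA$. The proofs use Pakhomov's method of checking a proof in a cumulative hierarchy whose height exceeds the code of the proof.
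\end{abstract}

\section{Introduction}
Quine's New Foundations $\NF$ is the set theory given by extensionality and stratified comprehension. Ronald Jensen \cite{Jen69} weakened extensionality so as to allow urelements and proved that the resulting theory $\NFU$ is consistent. It remains consistent with the axioms of infinity $\Inf$ and choice $\AC$, and also with $\lnot\Inf$. This paper is about the question of exactly how strong these theories are.

Jensen's consistency proof for $\NFU$ goes through in Peano arithmetic. The theory $\NFU+\Inf$ is equiconsistent with simple type theory with infinity, and hence with Zermelo set theory with bounded separation, often called Mac Lane set theory \cite{Jen69,Mat01}. However, equiconsistency over a strong base is a coarse measure. In the case of $\NFU$ it says very little, since such a base proves consistency outright. The appropriate measures are interpretability, relative consistency provable in elementary arithmetic $\EA$, and the set of arithmetical consequences.

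The best earlier results that we know are due to Robert Solovay. They are unpublished and are reported by Ali Enayat \cite{Ena06a}. Solovay showed that $\NFU+\lnot\Inf$ is equiconsistent with $\EA$ over $\EA$ with total superexponentiation, but that its consistency does not follow from $\Con(\EA)$ over $\EA$. For a finitely axiomatized theory $A$ put
$$A^+=\Sot+\Con(A),$$
where $\Sot$ is Buss's bounded arithmetic. Then $\EA$ is mutually interpretable with $\Q^+$, where $\Q$ is Robinson's arithmetic, and superexponentiation proves the consistency of all of $\Q^+,\Q^{++},\Q^{+++},\ldots$. So infinitely many degrees of strength lie between Solovay's two bounds.

A second line of work concerns the arithmetic of $\NFU$. The universe of $\NFU$ may be finite, so there may be a greatest natural number. But the strongly Cantorian numbers, which are those on which Rosser's axiom of counting holds hereditarily, always form a cut $\Cc$. In the usual models this cut is the longest initial segment fixed pointwise by an automorphism. Enayat \cite{Ena06b} proved that the countable cuts arising in this way from non-trivial automorphisms of models of $\mathsf{I}\Delta_0$ are exactly the models of $\EA$ with the collection scheme $\BS$. This does not tell us which cuts arise in models of $\NFU$. To our knowledge, neither the arithmetic of $\NFU$ nor its degree of interpretability has been determined.

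We settle both questions. Let $\M$ be Zermelo set theory with bounded separation and without infinity. Let $\CF(A)$ express the cut-free consistency of $A$. Throughout the paper $\Gamma$ is one of $\emptyset$, $\{\Inf\}$, $\{\Inf,\AC\}$. We prove the following.
\begin{enumerate}
\item For every arithmetical sentence $\varphi$ (Theorem \ref{arith}),
$$\NFU+\Gamma\vdash\varphi^{\Cc}\iff\EA+\BS+\CF(\M+\Gamma)\vdash\varphi.$$
\item $\NFU+\Gamma$ is mutually interpretable with $(\M+\Gamma)^+$ (Theorem \ref{degree}).
\item $\EA\vdash\Con(\NFU+\Gamma)\leftrightarrow\Con((\M+\Gamma)^+)$ (Corollary \ref{con}).
\end{enumerate}
For $\Gamma=\emptyset$ the sentence $\CF(\M)$ is equivalent to $\Con(\Q)$, and $\M^+$ is $\Q^{++}$. Thus $\NFU$ lies exactly one step above $\EA$. For $\NF$ we get only a lower bound (Appendix \ref{app}).

Our method comes from Fedor Pakhomov's construction of a weak set theory that proves its own consistency \cite{Pak19}. A finite universe carries two kinds of numbers: sizes of sets, and heights of cumulative hierarchies. The heights are superexponentially smaller. Pakhomov's idea is that a proof whose code is a height can be checked in an actual level of the hierarchy, even though the theory cannot show that every level has a next one.

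In $\NFU$ the power set of a hierarchy of height $n$ is a hierarchy of height $Tn+1$, where $T$ is the type-raising operation. So every strongly Cantorian number is a height. Since $\Cc$ is closed under exponentiation, we get a model of $\EA$ in which all cut-free proofs can be checked. This is the lower bound. For the upper bound we run the same check on cut-free proofs about an automorphism. Now a proof with code $h$ needs a hierarchy whose height is itself superexponential in $h$, and this is exactly what $\Con(\M+\Gamma)$ supplies.

Several ingredients are borrowed. Comparing the number of available power sets with its $T$-image goes back to Ernst Specker \cite{Spe53}. Zachiri McKenzie \cite{McK16} obtains the consistency of type theory inside $\NFU$ with a type-level pair and an additional counting axiom. The use of Ramsey's theorem is Jensen's, and the passage from an automorphism to a model of $\NFU$ is due to Maurice Boffa \cite{Bof88}. Closure of the fixed cut under exponentiation is an observation of Craig Smory\'nski \cite{Smo82}. Lemma \ref{auto} adapts the construction of \cite{PM79,Ena06b}. We have not seen Solovay's proofs, and they may well overlap with parts of ours.

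\section{Theories $\NFU$ and $\M$}
\subsection{Consistency statements and interpretations}
We call a theory \emph{finite} if it is finitely axiomatized, and we fix finite axiomatizations of $\EA$ and $\Sot$. A theory is \emph{sequential} if some definable binary relation on its universe provably satisfies the axioms of empty set and adjunction. Both $\EA$ and $\Sot$ are sequential. A \emph{cut} is a non-empty initial segment closed under successor. We put $2^y_0=y$ and $2^y_{x+1}=2^{2^y_x}$.

A \emph{Herbrand refutation} of a universal theory is a finite, propositionally unsatisfiable set of closed instances of its axioms and of the equality axioms. We assume that its code bounds the codes of its subformulas, as well as the number and the depth of the terms in it.

We use the following known facts about finite theories $A$ and $B$; see \cite{HP93,Pud85,Vis90,Vis09,WP87}.
\begin{enumerate}
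\item[(F1)] If $U$ is a finite universal theory obtained from $A$ by introducing Skolem functions, then $\EA$ proves that $\CF(A)$ holds iff $U$ has no Herbrand refutation. The choice of Skolem functions is immaterial, since $\EA$ can eliminate cuts of any fixed quantifier complexity.
\item[(F2)] (Friedman) If $A$ and $B$ are sequential, then $A$ interprets $B$ iff $\EA\vdash\CF(A)\to\CF(B)$.
\item[(F3)] (Wilkie and Paris, Visser) $\EA\vdash\CF(A^+)\leftrightarrow\Con(A)$. The theories $\EA$ and $\Q^+$ are mutually interpretable.
\item[(F4)] (Cut elimination) There is an $\EA$-definable cut $J$, provably a model of $\Sot$, such that $\EA\vdash\CF(A)\to\Con(A)^J$.
\item[(F5)] (Solovay, Pudl\'ak) Suppose that $A$ interprets $\EA$ and proves that $J$ is a cut of the interpreted numbers. Then the sentences ``$2^0_{\underline n}$ exists and belongs to $J$'' have $A$-proofs of length polynomial in $n$. The existence of these proofs for all $n$ is provable in $\EA$.
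\item[(F6)] $A^+$ interprets $A$. If $A$ is consistent, then $A$ does not interpret $A^+$ (Pudl\'ak).
\end{enumerate}

\subsection{Arithmetic in $\NFU$}
The language of $\NFU$ consists of $\in$ and a unary predicate $\Set$. A formula is \emph{stratified} if its variables can be given integer types so that the type of $y$ is one more than that of $x$ in each subformula $x\in y$, and the types agree in each subformula $x=y$. The axioms of $\NFU$ are:
\begin{enumerate}
\item $x\in y\to\Set(y)$;
\item $\Set(x)\land\Set(y)\land\forall z(z\in x\leftrightarrow z\in y)\to x=y$;
\item $\exists y(\Set(y)\land\forall x(x\in y\leftrightarrow\varphi))$, for stratified $\varphi$ without free $y$.
\end{enumerate}
A set $x$ is \emph{finite} if it belongs to every family of subsets of $x$ that contains $\emptyset$ and is closed under adjoining elements of $x$. In $\NFU$ the axiom $\Inf$ says that the universal set is not finite. The axiom $\AC$ says that every family of pairwise disjoint non-empty sets has a transversal.

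We recall some standard facts \cite{Spe53,For95}. Relations and functions are sets of Kuratowski pairs. The Frege cardinals of finite sets form an ordered set $\Nn$, which has a greatest element iff $\Inf$ fails. Induction on $\Nn$ holds for stratified formulas. The recursion equations define partial functions $+$, $\cdot$, $2^x$ on $\Nn$, and their graphs are sets. Put $T|x|=|\{\{y\}\mid y\in x\}|$. The formula $m=Tn$ is stratified with $m$ one type higher than $n$. The operation $T$ is an isomorphism of $\Nn$ onto an initial segment of $\Nn$, and under $\Inf$ it is onto. For finite $x$ we have $|\Pw(x)|=2^{T|x|}$, so $2^{Tn}$ is always defined.

The class of \emph{strongly Cantorian numbers} is
$$\Cc=\{n\in\Nn\mid(\forall m\le n)\;Tm=m\}.$$
Its definition is not stratified, and it need not be a set. The next lemma is known, and we include its short proof.

\begin{lem}\label{cut}
$\NFU$ proves the relativizations to $\Cc$ of the axioms of $\EA+\BS$.
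\end{lem}
\begin{proof}
Clearly $0\in\Cc$. Let $n\in\Cc$. Then $2^n=2^{Tn}$ is defined and is fixed by $T$. If $m<2^n$, then $Tm<2^n$, and for $i<n$ the $i$-th binary digit of $m$ is the $Ti$-th digit of $Tm$. Since $Ti=i$, we get $Tm=m$. So $\Cc$ is an initial segment closed under $2^x$, and hence under successor, $+$ and $\cdot$.

A bounded formula can be written with the graphs of the operations and read in $\Nn$. It is then stratified and keeps its meaning on arguments from $\Cc$. This gives $\Delta_0$-induction in $\Cc$.

If $\Cc=\Nn$, then $\Cc$ satisfies full induction and hence $\BS$. Otherwise suppose $(\forall x<n)(\exists y\in\Cc)\,\theta(x,y)$, with $\theta$ bounded and $n$ and the parameters in $\Cc$. Every $b\in\Nn\setminus\Cc$ satisfies $(\forall x<n)(\exists y\le b)\,\theta(x,y)$. The least $b$ with this property lies in $\Cc$, because $\Nn\setminus\Cc$ has no least element.
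\end{proof}

\subsection{Theory $\M$ and its universal form}
The axioms of $\M$ are extensionality, empty set, pairing, union, power set, and $\Delta_0$-separation. It is the theory $\mathsf{M}_0$ of \cite{Mat01}. Over $\M$ the axiom $\Inf$ asserts that there is an inductive set. Closure under the finitely many G\"odel operations implies $\Delta_0$-separation, so finitely many instances of separation suffice. We fix such instances and regard $\M+\Gamma$ as a finite sequential theory.

\begin{lem}\label{MEA}
$\M$ and $\EA$ are mutually interpretable. Hence $\M^+$, $\EA^+$ and $\Q^{++}$ have the same theorems, and $\EA\vdash\CF(\M)\leftrightarrow\Con(\Q)$.
\end{lem}
\begin{proof}
The two interpretations are those of \cite[Section 3]{Pak19}. Ackermann's relation $\in_{\mathsf{Ack}}$ interprets $\M$ in $\EA$. In $\M$ we take finite sets modulo equinumerosity, with disjoint union, product and power set. Given a bounded arithmetical formula and bounds on its arguments, all the numbers involved are represented by subsets of one finite set $X$. The formula then becomes $\Delta_0$ with some $\Pw^k(X)$ as parameters, and induction follows from separation and the definition of finiteness.

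An interpretation of a finite theory gives a relative consistency proof in $\Sot$. So the remaining claims follow from (F2) and (F3).
\end{proof}

We now describe a universal form $\UG$ of $\M+\Gamma$. First we introduce \emph{operation symbols}: $\emptyset$, $\{x,y\}$, $\bigcup x$, $\Pw(x)$, and $\{y\in x\mid\psi(y,\vec z)\}$ for each of the chosen separation axioms. If $\Inf\in\Gamma$, we add a constant $\omega$ for a transitive inductive set. Call a set-theoretic formula \emph{bounded} if it results from a $\Delta_0$ formula by substituting terms built from operation symbols for free variables. Each axiom becomes the universal closure of a bounded formula. In $\AC$ the transversal of $x$ is sought in $\Pw(\bigcup x)$.

Next we fix a finite list of $\Delta_0$ formulas, closed under subformulas. It covers the axioms and the finitely many further formulas to which we apply the translation $\varphi\mapsto\varphi^\circ$ below. For each listed formula $(\exists y\in x)\psi(y,\vec z)$ we add a \emph{witness symbol} $w(x,\vec z)$. The translation fixes atomic formulas, commutes with the connectives and with substitution of terms, and satisfies
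$$((\exists y\in x)\psi)^\circ\;=\;w(x,\vec z)\in x\land\psi^\circ(w(x,\vec z),\vec z).$$
The axioms of $\UG$ are the translations of the axioms above, together with
$$y\in x\land\psi^\circ(y,\vec z)\to((\exists y\in x)\psi)^\circ.$$
So $\UG$ proves $\varphi\leftrightarrow\varphi^\circ$ for listed $\varphi$, and (F1) applies to it.

Call a set \emph{suitable} if it is finite, in the case $\Gamma=\emptyset$, and if it is not finite, in the other two cases. This property is bounded and is preserved by $\Pw$.

\section{Hierarchies}
Let $\BG$ be $\EA$ if $\Gamma=\emptyset$, and $\M+\Gamma$ otherwise. We work in parallel in $\NFU+\Gamma$ and in $\BG$. In $\EA$ sets are coded finite sets, and in $\M+\Inf$ numbers are finite ordinals.

\subsection{Adding a level}
For a relation $E$ on a set $D$ we write $\ext(x)=\{y\mid y\mathrel{E}x\}$. A \emph{hierarchy of height $n$} consists of such $D$ and $E$ and a function $\rho\colon D\to\{0,\ldots,n\}$. With $D_i=\{x\mid\rho(x)\le i\}$, we require that
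\begin{enumerate}
\item distinct elements of $D$ have distinct extensions;
\item $\ext(x)\subseteq D_0$ for $x\in D_0$, and $(D_0,E)$ is empty if $\Gamma=\emptyset$ and is isomorphic to the natural numbers with $<$ otherwise;
\item for $i<n$ the sets $\ext(x)$ with $x\in D_{i+1}$ are exactly the subsets of $D_i$.
\end{enumerate}
For $i<n$ let $d_i\in D_{i+1}$ be the element with extension $D_i$. Let $\Sc$ be the class of heights of hierarchies. It contains $0$ and is closed downwards. In $\NFU$ its definition is stratified. In $\EA$ it is the superexponential cut of \cite{Pak19}.

The next construction is one step of the collapse of higher types in \cite[Section 3.1]{Pak19}.

\begin{lem}\label{step}
$\BG$ proves that $\Sc$ is a cut. $\NFU+\Gamma$ proves that $\Cc\subseteq\Sc$.
\end{lem}
\begin{proof}
We reason in $\NFU+\Gamma$. Let $(D,E,\rho)$ be a hierarchy of height $m$. Put $D'=\Pw(D)$ and
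$$X\mathrel{E'}Y\iff(\exists y\in Y)\;X=\ext(y).$$
Put $\rho'(\ext(x))=T\rho(x)$, and $\rho'(X)=Tm+1$ if $X$ is not of the form $\ext(x)$. These definitions are stratified. The correspondence $x\mapsto\ext(x)$ identifies $(D,E)$ with $(D'_{Tm},E')$, and by stratified comprehension it matches the subsets of $D_i$ with the subsets of $D'_{Ti}$. The $E'$-extensions of the elements of $D'$ are exactly the subsets of $D'_{Tm}$, each occurring once. Condition 2 is preserved, because under $\Inf$ the map $\{n\}\mapsto Tn$ is a set and is onto $\Nn$. So we have a hierarchy of height $Tm+1$.

Now fix $n\in\Cc$. For $m<n$ we have $Tm+1=m+1$. Thus stratified induction gives $m\in\Sc$ for all $m\le n$.

In $\BG$ the same construction, with $T$ omitted, takes height $m$ to height $m+1$.
\end{proof}

\subsection{Checking a proof in a hierarchy}
We extend the language of $\UG$ by constants $\mathsf d_i$, which we count as terms of depth $0$. In $\NFU+\Gamma$ all syntactic objects are assumed to be coded in $\Cc$.

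\begin{lem}\label{eval}
Both $\NFU+\Gamma$ and $\BG$ prove the following. Let $m\ge1$ and let $(D,E,\rho)$ be a hierarchy of height $m+h$. Let $\mathcal T$ be a finite set of closed terms of depth at most $h$, closed under subterms, in which $\mathsf d_i$ occurs only for $i<m$. Then there is $v\colon\mathcal T\to D$ such that $v(\mathsf d_i)=d_i$ and, when $\in$ is read as $E$:
\begin{enumerate}
\item each operation symbol is evaluated by the corresponding operation of $(D,E)$;
\item if $\varphi$ is listed and all terms of $\varphi^\circ(\vec t\,)$ are in $\mathcal T$, then $\varphi^\circ(\vec t\,)$ is true under $v$ iff $(D,E)\models\varphi(v(\vec t\,))$;
\item every instance of an axiom of $\UG$ or of an equality axiom whose terms are all in $\mathcal T$ is true under $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $1\le i<m+h$. The extension of an element of $D_i$ is a subset of $D_{i-1}$, and so are all its subsets. Hence each operation, applied in $(D,E)$ to arguments from $D_i$, calls for a subset of $D_i$, and this subset is represented in $D_{i+1}$. The constant $\omega$ is evaluated by $d_0$. If $\AC\in\Gamma$, then for a disjoint family $x\in D_i$ of non-empty sets we can take a transversal of $\{\ext(y)\mid y\mathrel{E}x\}$, and it is represented in $D_i$.

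Enumerate $\mathcal T$ with subterms first. We define $v$ one term at a time, so that terms of depth $s$ get values in $D_{m+s}$. Operation symbols are treated as above. Consider a term $w(t,\vec u)$, where $w$ is the witness symbol for $(\exists y\in x)\psi$. If an earlier term applies $w$ to arguments with the same values, we repeat its value. Otherwise we take some $y\mathrel{E}v(t)$ with $(D,E)\models\psi(y,v(\vec u))$, or the element with empty extension if there is no such $y$.

Only finitely many fixed formulas $\psi$ are involved. So the statement that the first $l$ terms can be evaluated in this way is stratified in $\NFU$ and bounded in $\BG$, and we may prove it by induction on $l$. Claim 1 holds by construction, claim 2 follows by an external induction on $\varphi$, and claim 3 follows from these and the choice of witnesses.
\end{proof}

\begin{prop}\label{lower}
$\NFU+\Gamma$ proves that $\Cc$ satisfies $\EA+\BS+\CF(\M+\Gamma)$.
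\end{prop}
\begin{proof}
By Lemma \ref{cut} and (F1) it suffices to show that no $h\in\Cc$ is a Herbrand refutation of $\UG$. By Lemma \ref{step} there is a hierarchy of height $h+1$. Apply Lemma \ref{eval} with $m=1$ to the terms of $h$. The atomic sentences of $h$ that are true under $v$ form a set of numbers $\le h$. By stratified induction this set is coded by a number below $2^{h+1}$. So $\Cc$ contains a truth assignment that satisfies all the instances in $h$.
\end{proof}

\section{The Arithmetic of $\NFU$}
\subsection{Theory with an automorphism}
The theory $\AG$ extends $\M+\Gamma$ by function symbols $j,k$, a constant $a$, and the axioms
\begin{enumerate}
\item $j(k(x))=x$ and $k(j(x))=x$;
\item $x\in y\leftrightarrow j(x)\in j(y)$;
\item $x\in\Pw(a)\to x\in j(a)$;
\item $a$ is suitable.
\end{enumerate}
Separation is not extended to the new function symbols. So $\AG$ is finite and sequential. Its universal form $\WG$ is obtained by adding the same axioms to $\UG$, the last one in translated form.

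\begin{lem}[after Boffa \cite{Bof88}]\label{boffa}
$\AG$ interprets $\NFU+\Gamma$, and for $\Gamma=\emptyset$ the interpretation satisfies $\lnot\Inf$. Its natural numbers correspond to the cardinalities of finite subsets of $a$, and $T$ corresponds to $j^{-1}$.
\end{lem}
\begin{proof}
The domain is $a$. We read $\Set(y)$ as $j(y)\subseteq a$, and $x\in y$ as $j(y)\subseteq a\land x\in j(y)$. Extensionality holds since $j$ is injective. Each $s\subseteq a$ belongs to $j(a)$, so it is the extension of $k(s)\in a$.

Take a stratified formula $\varphi(x)$ in which $x$ has type $0$. Replace each variable $u$ of type $i$ by $u'=j^i(u)$, which ranges over $j^i(a)$. If $u$ has type $i$ and $y$ has type $i+1$, then $\Set(y)$ becomes $y'\subseteq j^i(a)$, and $u\in y$ becomes $y'\subseteq j^i(a)\land u'\in y'$. Equations keep their form. The result is a $\Delta_0$ formula in which $j$ and $k$ occur only in parameters. Separation from $a$ now gives comprehension.

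Under this translation, sets of objects, families of sets and relations become arbitrary subsets of $a$, $\Pw(a)$ and $a\times a$. So finiteness, equinumerosity and transversals have their ordinary meaning for subsets of $a$. This gives the claims about $\Inf$, $\AC$ and the natural numbers. Finally, the singleton of $x$ is interpreted by $k(\{x\})$. So if a set has extension $s$, its set of singletons has extension $k(\{\{x\}\mid x\in s\})$, which is equinumerous with $k(s)$.
\end{proof}

\subsection{Models with prescribed arithmetic}
Fix a countable model $I$ of $\EA+\BS+\CF(\M+\Gamma)$. By the \emph{numbers} of a model of $\M$ we mean its finite cardinalities, as in Lemma \ref{MEA}. Write $x\prec y$ for $\Pw(x)\subseteq y$. A \emph{chain} is a finite set of suitable sets that is strictly linearly ordered by $\prec$. Being a chain is a bounded property.

The next lemma is a form of the arithmetized completeness theorem; compare \cite{EW17}.

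\begin{lem}\label{endext}
There is a countable $K\models\M+\Gamma$ whose numbers have $I$ as an initial segment, and which contains a chain $Y$ with $|Y|>n$ for all $n\in I$.
\end{lem}
\begin{proof}
By Simpson and Smith \cite{SS86}, every countable model of $\EA+\BS$ expands to a model of the second-order theory $\mathsf{WKL}_0^*$. That theory includes weak K\"onig's lemma, and comprehension and induction for bounded formulas with set parameters. Fix such an expansion of $I$.

By (F1), $\UG$ has no Herbrand refutation in $I$. So weak K\"onig's lemma gives a truth assignment to all closed atomic sentences of $I$ that satisfies all instances of the axioms. The closed terms of $I$, modulo the equations made true, form a model $K_0\models\UG$. Truth in $K_0$ of a fixed formula $\varphi^\circ$ is read off from the assignment. So we may use it in inductions over $I$.

For $n\in I$ define closed terms as follows. Let $\tau_0=\emptyset$, and for $n>0$ let $\tau_n=\tau_{n-2^i}\cup\{\tau_i\}$, where $i$ is the position of the leading binary digit of $n$. Let $e_n=\tau_{2^n-1}$, so that $e_{n+1}=e_n\cup\{\tau_n\}$. Let $\ell_0$ be $\emptyset$ if $\Gamma=\emptyset$, and $\omega$ otherwise. Put
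$$\ell_{n+1}=\Pw(\ell_n),\qquad Y_0=\{\ell_0\},\qquad Y_{n+1}=Y_n\cup\{\ell_{n+1}\}.$$
The codes of these terms are elementary in $n$.

Let $\chi(Y,\ell,e)$ be the bounded formula which says that $Y$ is a chain, $\ell$ is transitive and suitable, all elements of $Y$ are subsets of $\ell$, and $e$ injects into $Y$. Since $\Pw(\ell)\not\subseteq\ell$, the theory $\M$ proves
$$\chi(Y,\ell,e)\to\chi(Y\cup\{\Pw(\ell)\},\Pw(\ell),e\cup\{z\}).$$
By induction, $K_0\models\chi(Y_n,\ell_n,e_n)$ for all $n\in I$, and $K_0\models e_m\subseteq e_n$ for $m\le n$.

Add to $\UG$ a constant $Y$ and the translations of the sentences ``$Y$ is a chain'' and ``$e_m$ injects into $Y$'', for all $m\in I$. Any $I$-finite set of instances of the enlarged theory becomes true in $K_0$ when $Y$ is replaced by $Y_n$ with $n$ large enough. So a second application of weak K\"onig's lemma gives a term model $K$ of the enlarged theory.

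By induction on $n$, for every closed term $t$ we have $K\models t\in\tau_n$ iff $K\models t=\tau_i$ for some $i\in_{\mathsf{Ack}}n$. By a further induction the $\tau_n$ are pairwise distinct in $K$. Suppose $K\models t\subseteq\tau_n$. The set of $i\in_{\mathsf{Ack}}n$ with $K\models\tau_i\in t$ has a code $m\in I$, and $K\models t=\tau_m$ by extensionality. Thus $n\mapsto\tau_n$ embeds $(I,\in_{\mathsf{Ack}})$ in $K$, with image closed under elements and subsets. Finiteness, equinumerosity, disjoint unions, products and power sets are therefore absolute for this embedding. Hence $n\mapsto|e_n|$ identifies $I$ with an initial segment of the numbers of $K$, and $|Y|$ lies above it.
\end{proof}

\begin{lem}\label{auto}
There is a model of $\NFU+\Gamma$ in which $\Cc$ is isomorphic to $I$. For $\Gamma=\emptyset$ it satisfies $\lnot\Inf$.
\end{lem}
\begin{proof}
Take $K$ and $Y$ from Lemma \ref{endext}. We write $[X]^r$ for the set of $\prec$-increasing $r$-tuples from $X\subseteq Y$. Let $f_0,f_1,\ldots$ list all functions of $K$ whose domain is $[Y]^r$ for some standard $r\ge1$ and whose values are finite sets. Let $b_0,b_1,\ldots$ list the numbers of $K$ above $I$.

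We construct sets $Y=X_0\supseteq X_1\supseteq\cdots$ of $K$ and numbers $q_s$ above $I$ such that $q_s\le b_s$, $|X_{s+1}|=q_s$, and
\begin{equation}\label{hom}
\min(|f_s(\vec x)|,q_s)\mbox{ is constant for increasing tuples $\vec x$ from }X_{s+1}.
\end{equation}
Let $r$ be the arity of $f_s$. The usual proof of the finite Ramsey theorem works in $\M$. It gives an increasing elementary function $R$ such that any colouring of $r$-tuples from a set of size $R(q)$ by $q+1$ colours has a homogeneous set of size $q$. Since $I$ is closed under $R$, the largest $q$ with $R(q)\le|X_s|$ is above $I$. We put $q_s=\min(q,b_s)$ and choose $X_{s+1}$ accordingly.

Consider formal expressions $f(c_{i_1},\ldots,c_{i_r})$, where $f\in K$ is any function on $[Y]^r$ and $i_1<\cdots<i_r$ are standard integers. By adding dummy arguments, finitely many such expressions can be written over a common tuple $\vec c$. Say that $\varphi(g_1(\vec c),\ldots,g_l(\vec c))$ holds \emph{eventually} if, for some $s$, we have $K\models\varphi(g_1(\vec x),\ldots,g_l(\vec x))$ for all increasing $\vec x$ from $X_s$. Apply (\ref{hom}) to characteristic functions. It shows that for bounded $\varphi$ exactly one of $\varphi$ and $\lnot\varphi$ holds eventually. In particular, dummy arguments do not matter.

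Let $K^*$ be the structure of these expressions under eventual equality and eventual membership. By induction on formulas, a $\Delta_0$ formula is true in $K^*$ iff it holds eventually. The step for an existential quantifier needs only choice over the finite set $[Y]^r$, which is provable in $\M$. An operation applied pointwise to functions of $K$ yields a function of $K$, and the result satisfies the defining axiom of the operation in $K^*$. Hence the equivalence extends to bounded formulas, and $K^*\models\M+\Gamma$.

Constant functions embed $K$ in $K^*$. The shift $c_i\mapsto c_{i+1}$ induces an automorphism $j$ of $K^*$ that fixes $K$ pointwise. With $a=c_0$ we get a model of $\AG$, because $c_0$ is suitable and $c_0\prec c_1$.

Every number of $K^*$ has the form $|f_s(\vec c)|$. By (\ref{hom}) it is either a number of $K$ or at least $q_s$. So every number of $K^*$ outside $I$ is at least some $q_t$, and $I$ is an initial segment fixed pointwise by $j$. On the other hand, the number
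$$|\{x\in X_{t+1}\mid x\prec c_0\}|$$
is less than $q_t$ and is increased by $j$. It is the cardinality of a subset of $a$, since $x\prec a$ implies $x\in a$. Thus $I$ is the longest pointwise fixed initial segment of the cardinalities of finite subsets of $a$. It remains to apply Lemma \ref{boffa}.
\end{proof}

Proposition \ref{lower} and Lemmas \ref{MEA} and \ref{auto} give our first main result.

\begin{thm}\label{arith}
A countable structure is isomorphic to the cut $\Cc$ of a model of $\NFU+\Gamma$ iff it satisfies $\EA+\BS+\CF(\M+\Gamma)$. Hence, for every arithmetical sentence $\varphi$,
$$\NFU+\Gamma\vdash\varphi^{\Cc}\iff\EA+\BS+\CF(\M+\Gamma)\vdash\varphi.$$
In particular, the arithmetic of both $\NFU$ and $\NFU+\lnot\Inf$ is $\EA+\BS+\Con(\Q)$.
\end{thm}

\section{The Degree of Interpretability}
The proof of Lemma \ref{auto} used Ramsey's theorem only for tuples of standard length. To obtain an interpretation we must let this length depend on a given proof. That costs a second superexponentiation. The following weak form of Ramsey's theorem, the bound for shift graphs of Erd\H os and Hajnal \cite{EH68}, is all we need.

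\begin{lem}\label{shift}
$\EA$ proves the following. Suppose that $r,q\ge1$, that $N>2^q_{r-1}$, and that the increasing $r$-tuples from $\{1,\ldots,N\}$ are coloured by $q$ colours. Then there are $n_0<\cdots<n_r$ such that $(n_0,\ldots,n_{r-1})$ and $(n_1,\ldots,n_r)$ have the same colour.
\end{lem}
\begin{proof}
For $r=1$ this is the pigeonhole principle. If $\gamma$ is a counterexample for some $r>1$, put
$$\gamma'(n_1,\ldots,n_{r-1})=\{\gamma(n_1,\ldots,n_{r-1},m)\mid n_{r-1}<m\le N\}.$$
An equality $\gamma'(n_0,\ldots,n_{r-2})=\gamma'(n_1,\ldots,n_{r-1})$ would give $\gamma(n_0,\ldots,n_{r-1})=\gamma(n_1,\ldots,n_{r-1},m)$ for some $m$. So $\gamma'$ is a counterexample for $r-1$ with $2^q$ colours. Repeating this $r-1$ times contradicts the case $r=1$. All the colourings have codes elementary in $N$, so the iteration is available in $\EA$.
\end{proof}

Put $g(h)=2^{2h^2}+3h+3$.

\begin{lem}\label{check}
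$\BG$ proves that if $2^0_{g(h)}$ exists and belongs to $\Sc$, then $h$ is not a Herbrand refutation of $\WG$.
\end{lem}
\begin{proof}
We reason in $\BG$. Suppose that $h$ codes a set of closed instances of axioms of $\WG$ and of equality axioms. We shall find a satisfying assignment.

First we eliminate $j$ and $k$. For a term $t$ of $h$ and an integer $i$, define a term $t^{(i)}$ of $\UG$ in variables $a_m$, where $m$ ranges over the integers:
$$a^{(i)}=a_i,\qquad(jt)^{(i)}=t^{(i+1)},\qquad(kt)^{(i)}=t^{(i-1)},$$
$$f(t_1,\ldots,t_l)^{(i)}=f(t_1^{(i)},\ldots,t_l^{(i)})\quad\mbox{for symbols $f$ of $\UG$.}$$
The term $t^{(i)}$ is $t^{(0)}$ with all indices increased by $i$, and the variables of $t^{(0)}$ are among $a_{-h},\ldots,a_h$.

Let $r=2h+1$, $q=2^{2h^2}$ and $N=2^q_{r-1}+1$. Then $N+1+h\le2^0_{g(h)}$, so there is a hierarchy of height $N+1+h$. For an increasing tuple $\vec n=(n_{-h},\ldots,n_h)$ from $\{1,\ldots,N\}$, let $t[\vec n]$ be the result of substituting $\mathsf d_{n_m}$ for $a_m$ in $t^{(0)}$. Apply Lemma \ref{eval} to all the terms $t[\vec n]$ and their subterms, and let $v$ be the resulting evaluation.

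Let $\sigma_{\vec n}$ be the assignment that makes $s=t$ true iff $v(s[\vec n])=v(t[\vec n])$, and makes $s\in t$ true iff $v(s[\vec n])\mathrel{E}v(t[\vec n])$. Here $s$ and $t$ range over the terms of $h$, so there are at most $q$ different assignments. By Lemma \ref{shift} there are $n_{-h}<\cdots<n_{h+1}$ such that the tuples $\vec n=(n_{-h},\ldots,n_h)$ and $\vec n'=(n_{-h+1},\ldots,n_{h+1})$ give the same assignment $\sigma$. We check that $\sigma$ satisfies every instance in $h$.
\begin{enumerate}
\item The map $t\mapsto t[\vec n]$ turns instances of the axioms of $\UG$, and of the equality axioms of its language, into instances of the same axioms. These are true by Lemma \ref{eval}.
\item The terms $(jkt)[\vec n]$, $(kjt)[\vec n]$ and $t[\vec n]$ are identical. So the axioms saying that $j$ and $k$ are inverse are satisfied.
\item If $jt$ occurs in $h$, then $(jt)[\vec n]$ is the term $t[\vec n']$. As $\sigma_{\vec n}=\sigma_{\vec n'}$, the assignment $\sigma$ satisfies $s\in t\leftrightarrow js\in jt$ and $s=t\leftrightarrow js=jt$. Likewise $(kt)[\vec n']$ is $t[\vec n]$, so $\sigma$ satisfies $s=t\leftrightarrow ks=kt$.
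\item The values of $\Pw(a)$ and $j(a)$ have extensions $D_{n_0+1}$ and $D_{n_1}$. Since $n_0<n_1$, the instances of $x\in\Pw(a)\to x\in j(a)$ are satisfied.
\item The value $d_{n_0}$ of $a$ is suitable in $(D,E)$. If $\Gamma=\emptyset$, this follows by induction on the finite set $D_{n_0}$. Otherwise it is witnessed by the family of those subsets of $D_{n_0}$ whose intersection with $D_0$ is finite. So the last axiom of $\WG$ is satisfied by claim 2 of Lemma \ref{eval}.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{upper}
$(\M+\Gamma)^+$ interprets $\AG$.
\end{prop}
\begin{proof}
By (F1)--(F3) and Lemma \ref{MEA}, it suffices to show in $\EA$ that if $\WG$ has a Herbrand refutation $h$, then $\BG$ is inconsistent. By provable $\Sigma_1$-completeness, $\BG$ proves that $\underline h$ is such a refutation and that $g(\underline h)=\underline{g(h)}$. By Lemma \ref{step} and (F5), it proves that $2^0_{\underline{g(h)}}$ exists and belongs to $\Sc$. By Lemma \ref{check}, it proves a contradiction.
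\end{proof}

\begin{thm}\label{degree}
The following theories are mutually interpretable:
$$\NFU+\Gamma,\qquad\EA+\CF(\M+\Gamma),\qquad(\M+\Gamma)^+,\qquad\AG.$$
In particular, $\NFU$ and $\NFU+\lnot\Inf$ are mutually interpretable with $\Sot+\Con(\EA)$.
\end{thm}
\begin{proof}
Each of the four theories interprets the next one, and the last interprets the first. These interpretations are given by Proposition \ref{lower}, (F4), Proposition \ref{upper} and Lemma \ref{boffa}, respectively. The final claim follows from Lemmas \ref{MEA} and \ref{boffa}.
\end{proof}

\begin{cor}\label{con}
$\EA$ proves $\Con(\NFU+\Gamma)\leftrightarrow\Con((\M+\Gamma)^+)$. It does not prove $\Con(\M+\Gamma)\to\Con(\NFU+\Gamma)$. The theory $\NFU+\Gamma$ interprets $\M+\Gamma$, but not conversely.
\end{cor}
\begin{proof}
Three of the four interpretations above are interpretations of finite theories. In the fourth, the proof of a translated comprehension axiom is built by recursion on its formula, and this is an elementary procedure whose correctness $\EA$ verifies. This gives the first claim.

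Put $A=\M+\Gamma$. If $\EA$ proved $\Con(A)\to\Con(A^+)$, then by (F3) it would prove $\CF(A^+)\to\CF(A^{++})$. By (F2) the true theory $A^+$ would interpret $A^{++}$, contrary to (F6). This gives the second claim. The third is immediate from Theorem \ref{degree} and (F6).
\end{proof}

\begin{rem}
For $\Gamma=\emptyset$ the corollary implies the results of Solovay quoted in the introduction. Visser \cite{Vis09} showed that, for finite sequential $A$, the theory $A^+$ is mutually interpretable with the extension of $A$ by predicative classes. So adding predicative classes to $\M+\Gamma$ gives exactly the strength of $\NFU+\Gamma$.
\end{rem}

\appendix
\section{$\NF$ and Lengths of Proofs}\label{app}
By Specker's theorem \cite{Spe53}, $\NF$ proves $\Inf$. So it extends $\NFU+\Inf$ when every object is counted as a set, and our lower bounds apply to it. Holmes and Wilshaw \cite{HW} proved that $\NF$ is consistent, and Mac Lane set theory is the customary lower bound for its strength. The next corollary shows that this bound is not attained in the sense of interpretability.

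\begin{cor}
$\NF$ interprets $\Sot+\Con(\M+\Inf)$. Hence $\M+\Inf$ does not interpret $\NF$, and $\EA$ does not prove $\Con(\M+\Inf)\to\Con(\NF)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{degree} and Corollary \ref{con} with $\Gamma=\{\Inf\}$.
\end{proof}

We do not determine the degree of $\NF$ itself, since the interpretation of Lemma \ref{boffa} has urelements.

The gap between $\M+\Inf$ and $\NFU+\Inf$ also shows in the lengths of proofs. Let $\pi_n$ be the arithmetical sentence which says that $\M+\Inf$ has no proof of a contradiction of length at most $2^0_{\underline n}$. We read it on $\omega$ in $\M+\Inf$, and on $\Nn$ in $\NFU+\Inf$.

\begin{cor}
The sentences $\pi_n$ have proofs of length polynomial in $n$ in $\NFU+\Inf$, and hence in $\NF$. For some $\varepsilon>0$ and all large $n$, their shortest proofs in $\M+\Inf$ have length at least $(2^0_n)^{\varepsilon}$.
\end{cor}
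\begin{proof}
By Proposition \ref{lower} and (F4), a finite fragment of $\NFU+\Inf$ proves $\Con(\M+\Inf)$ on a cut $J$ of $\Nn$. Proofs of length at most $2^0_n$ have codes below $2^0_{n+c}$, for a constant $c$. By (F5) there are proofs of polynomial length that this number belongs to $J$, which gives the upper bound.

For the lower bound we use a theorem of Pudl\'ak \cite{Pud86}: for a consistent finite theory interpreting $\Q$ there is $\delta>0$ such that its proofs of its own consistency up to length $m$, with $m$ written in binary, have length at least $m^{\delta}$. For $m=2^0_n$ this consistency statement follows from $\pi_n$ by a proof of length polynomial in $\log m$. So any $\varepsilon<\delta$ works.
\end{proof}

\end{document}
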